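\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmarginratio=1:1]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Quasilinear waves near reentrant corners]{Local well-posedness of quasilinear wave equations in polygons with reentrant corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasilinear wave equation; reentrant corner; nonlinear Maxwell equations; hodograph transformation; Morawetz estimate}

\begin{abstract}
We prove local existence and uniqueness, for large data, for the equation $u_{tt}=\dv A(\nabla u)$ in an arbitrary polygon, with the co-normal or the Dirichlet boundary condition. The law $A$ is isotropic, asymptotically linear, and subject to two explicit inequalities. The planar Maxwell equations with a focusing saturable Kerr law of any strength are included. The main difficulty is that $\nabla u$ becomes unbounded when a wave reaches a reentrant corner. The principal coefficients then jump in time at the vertex, and the usual energy inequality is lost. We show that the coefficients vary appreciably only in one moving annulus, where they are close to those of an explicit static field. That field admits a positive Morawetz multiplier, and the resulting weighted estimate closes the nonlinear problem.
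\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

This paper deals with the local existence of nonlinear waves near a corner of angle larger than $\pi$. Electric fields concentrate at the edge of a conductor, and strains concentrate at the root of a notch. These are therefore the places where a nonlinear material law matters most. They are also the places where the local theory of quasilinear hyperbolic equations does not apply, because the field is infinite there.

We consider the equation
\begin{equation}\label{eq}
u_{tt}=\dv A(\nabla u),\qquad A(\xi)=\kappa(|\xi|)\frac{\xi}{|\xi|},\quad \xi\in\R^2,
\end{equation}
where $\kappa$ is a smooth odd function. In antiplane shear, $u$ is the displacement and $\kappa$ is the stress--strain curve. In electromagnetism, put $H=u_t$ and $D=(\partial_2u,-\partial_1u)$. Then \eqref{eq} is the charge-free Maxwell system
\[
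\partial_tD=(\partial_2H,-\partial_1H),\qquad \partial_tH=\partial_2E_1-\partial_1E_2,\qquad E=A(D).
\]
We make two assumptions on the law.
\begin{enumerate}
\item[(\textbf{A1})] $\kappa'>0$ on $[0,\infty)$. As $\gamma\to\infty$, $\kappa'(\gamma)\to c_\infty\in(0,\infty)$, $\gamma\kappa''(\gamma)\to0$, and $\gamma\kappa'''(\gamma)$ stays bounded.
\item[(\textbf{A2})] $\gamma\kappa'(\gamma)$ is nondecreasing on $(0,\infty)$. The function $n(\gamma)=\gamma\kappa'(\gamma)/\kappa(\gamma)$ takes all its values in $[\frac13,1]$, or all its values in $[1,3]$.
\end{enumerate}
We write $c_0=\kappa'(0)$. The ratio $c_\infty/c_0$ is unrestricted. In particular, the saturable Kerr law
\begin{equation}\label{kerr}
D=\Big(1+\frac{\alpha|E|^2}{1+|E|^2}\Big)E
\end{equation}
satisfies both assumptions for every $\alpha>0$; see Remark \ref{rkerr}.

Let $\Omega$ be a polygon, that is, a bounded connected Lipschitz domain whose boundary consists of finitely many segments. Its angles may take any values in $(0,2\pi)$. On $\partial\Omega$, with unit normal $\mathbf n$, we impose one of the conditions
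\begin{equation}\label{bc}
A(\nabla u)\cdot\mathbf n=0\qquad\text{or}\qquad u=0 .
\end{equation}
The first one describes a traction-free or a perfectly conducting wall. The initial conditions are
\begin{equation}\label{ic}
u(0)=u_0,\qquad u_t(0)=u_1 .
\end{equation}

\medskip\noindent
\textbf{Problem 1.} Given compatible data of any size, does \eqref{eq}, \eqref{bc}, \eqref{ic} have a unique regular solution on a time interval that depends only on the size of the data, even when $\Omega$ has reentrant corners?
\medskip

Theorem \ref{main} answers this question affirmatively. In smooth domains the local theory is classical; see Dafermos--Hrusa \cite{DH} for elastodynamics, Spitz \cite{Sp} for the Maxwell equations, and Schippa--Schnaubelt \cite{SS} for rough solutions in the whole plane. At a corner even linear problems can be ill-posed, as Osher showed in \cite{Os}. For compressible flow, Godin \cite{Go} treats sufficiently small angles, Gazzola--Secchi \cite{GS} treat rectangular cylinders, and Fang--Xiang--Xiao \cite{FXX} treat potential flow between curved walls that meet at a right angle. Witt \cite{Wi} studies existence and regularity for nonlinear hyperbolic equations near conical points. The other polarization of the Maxwell system, in which the coefficients depend on $u$ and not on $\nabla u$, is treated in \cite{DGS}.

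For reentrant corners, linear diffraction is well understood \cite{CT,BFM}, and static nonlinear notch fields were found by Neuber \cite{Ne} and Rice \cite{Ri}. We know of no earlier existence and uniqueness theorem for the dynamic problem in which the principal coefficients depend on a gradient that is unbounded at a corner.

The obstruction is the following. Put $a=A'(\nabla u)$. The energy inequality for $\partial_t^2-\dv(a\nabla\cdot)$ requires $a_t\in L^1_tL^\infty_x$. At a reentrant vertex, however, $a$ equals $c_0I$ when the singular part of $u$ vanishes and $c_\infty I$ when it does not. We make no assumption on the set of times at which this switch occurs. What remains true is a bound $|a_t|\lesssim\cN(t)r^{-b}$, where $r$ is the distance to the vertex, $b<\frac12$ and $\cN\in L^2$. Such a bound suffices if the linearized operator satisfies a local energy estimate of Morawetz type \cite{Mo}. This use of local energy estimates is known for radial quasilinear waves, from Hidano--Wang--Yokoyama \cite{HWY} and Wang \cite{Wa}. Here the estimate is not perturbative, because $a$ changes by a fixed amount across an annulus whose radius moves and may shrink to zero. We prove that the only possible blow-up limits in this annulus are the Neuber--Rice fields, and that (A2) makes the multiplier $r\partial_r$ positive for them.

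Several other tools are borrowed. We reflect across the sides and integrate the co-normal terms by parts in time, two devices also used at a right angle in \cite{FXX}. We regard the doubled polygon as a flat surface with cone points, as in \cite{BFM}. We commute the equation only with $\partial_t$ and recover spatial regularity by ellipticity, as in \cite{DH}. The static analysis adapts the representation theorem of Bers--Nirenberg \cite{BN}, and the uniqueness proof ends with the argument of Yudovich \cite{Yu}.

The paper is arranged as follows. Section \ref{s2} removes the boundary by reflection and states the main theorem. Section \ref{s3} describes the solution of the static equation near a cone point. Section \ref{s4} sets up the linearized problem and proves the Morawetz estimate. Section \ref{s5} solves the linearized problem and bounds its solution pointwise. Section \ref{s6} treats the nonlinear problem.

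\section{Reflection and main result}\label{s2}

Glue two copies of $\Omega$ along the boundary. The result is a compact connected flat surface $\Sigma$ with finitely many cone points. Near the point coming from a vertex of angle $\omega$, the metric is
\begin{equation}\label{cone}
dr^2+r^2d\theta^2,\qquad \theta\in\R/\tfrac{2\pi}{\lambda}\mathbb Z,\qquad \lambda>\tfrac12,\quad\lambda\ne1,
\end{equation}
with $\lambda=\pi/\omega$. Reentrant corners correspond to $\lambda<1$. Since $A$ commutes with $O(2)$, equation \eqref{eq} makes sense on $\Sigma$. Divergences are always understood in $H^{-1}$, the dual of $H^1=H^1(\Sigma)$. We call $(u_0,u_1)\in H^1\times H^1$ \emph{admissible} if
\begin{equation}\label{adm}
u_2:=\dv A(\nabla u_0)\in H^1,\qquad u_3:=\dv\big(A'(\nabla u_0)\nabla u_1\big)\in L^2 .
\end{equation}
Solutions are sought in
\[
\cX_T=W^{2,\infty}(0,T;H^1)\cap W^{3,\infty}(0,T;L^2).
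\]

On $\Omega$ we use the same definitions, with $H^1$ replaced by $H^1(\Omega)$ for the co-normal condition and by $H^1_0(\Omega)$ for the Dirichlet condition. Then \eqref{adm} contains the compatibility conditions. These two spaces are the restrictions to $\Omega$ of the even and of the odd functions in $H^1(\Sigma)$. The operator $\dv A(\nabla\cdot)$ preserves each parity, and a test function of the opposite parity contributes zero. So admissible data and solutions on $\Omega$ are exactly the even, respectively odd, ones on $\Sigma$. A unique solution on $\Sigma$ inherits the parity of its data. Problem 1 is thus a special case of the next one.

\medskip\noindent
\textbf{Problem 2.} Let $\Sigma$ be any compact connected flat surface with finitely many cone points of the form \eqref{cone}. Does \eqref{eq}, \eqref{ic} have a unique local solution in $\cX_T$ for all admissible data?
\medskip

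By scaling, we assume that the cone points have disjoint conical neighborhoods of radius $4$. From now on $r$ is the minimum of $1$ and the distance to the cone points. We fix $b$ such that
\begin{equation}\label{b}
0<b<\tfrac12,\qquad b>1-\lambda\quad\text{at every cone point}.
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(\Sigma)$, and $\partial=(\partial_t,\nabla)$.

\begin{thm}\label{main}
Assume (A1) and (A2). For every $M_0>0$ there are $T>0$ and $C>0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For all admissible data with $\|u_2\|_{H^1}+\|u_3\|\le M_0$, problem \eqref{eq}, \eqref{ic} has exactly one solution $u\in\cX_T$. The pair $(u(t),u_t(t))$ is admissible for every $t$, and
\[
\sup_{0\le t\le T}\big(\|u_{tt}\|_{H^1}+\|u_{ttt}\|\big)+\|r^b\nabla u_t\|_{L^2(0,T;L^\infty)}\le C .
\]
\item Any two such solutions satisfy
\[
\sup_{0\le t\le T}\|\partial(u-\tilde u)(t)\|\le C\|\partial(u-\tilde u)(0)\|.
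\]
\item Let $P$ be a cone point with $\lambda<1$. There are arbitrarily small smooth data, vanishing near all cone points, and a time $t_0\in(0,T)$, such that $|\nabla u(t_0,x)|\to\infty$ as $x\to P$. If $c_0\ne c_\infty$, then $A'(\nabla u)\notin C([0,T];L^\infty)$ for these solutions.
\end{enumerate}
The same statements hold in every polygon, with either condition in \eqref{bc}.
\end{thm}

\begin{rmk}\label{rkerr}
For \eqref{kerr}, $\kappa$ is the inverse of $D(E)=E(1+cE^2)/(1+E^2)$, where $c=1+\alpha>1$. Condition (A1) is clear. With $s=E^2$,
\[
\frac1n=1+\frac{2cs}{1+cs}-\frac{2s}{1+s}\in[1,3],\qquad E^2(\log D)''=-1+g(cs)-g(s),
\]
where $g(s)=2s(1-s)/(1+s)^2$. This function increases from $0$ to $\frac14$ on $[0,\frac13]$ and then decreases. Hence $(\log D)''<0$, so $\gamma\kappa'=D/D'$ increases and (A2) holds.
\end{rmk}

\begin{rmk}
Assumption (A2) enters only in Step 3 of the proof of Lemma \ref{profile}, and it is not needed for convex polygons. The theorem does not cover slits ($\omega=2\pi$), curved sides, or the unsaturated Kerr law, for which $c_\infty=0$.
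\end{rmk}

We close this section with notation. Constants $C_0$ and $\delta>0$ depend only on $A$, $\Sigma$ and $b$. Constants $C$ may also depend on the bound $M$ introduced below. All of them may change from line to line. The eigenvalues of $A'(\xi)$ are $\kappa'(\gamma)$ and $\kappa(\gamma)/\gamma$, where $\gamma=|\xi|$. Thus (A1) gives
\begin{equation}\label{A}
\begin{gathered}
C_0^{-1}I\le A'\le C_0I,\qquad (1+|\xi|)\big(|A''|+|A'''|\big)\le C_0,\\
|A'(\xi)-c_\infty I|+|\xi||A''(\xi)|\to0\quad\text{as }|\xi|\to\infty .
\end{gathered}
\end{equation}

Let $\varrho=\varrho(x)=c_*r(x)$. The constant $c_*$ is so small that the ball $B(x,8\varrho)$ is a Euclidean disc on which $r(x)/2\le r\le2r(x)$. Put $v^{[x]}(y)=v(x+\varrho y)$ for $y\in B_8\subset\R^2$. Let $C^{-9/10}(B_1)$ be the space of divergences of $C^{1/10}(B_1)$ vector fields, with the quotient norm. Define
\[
\|f\|_{Y_0}=\sup_xr(x)^b\|f^{[x]}\|_{C^{1/10}(B_1)},\qquad
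\|g\|_{Y_1}=\sup_xr(x)^{b+1}\|g^{[x]}\|_{C^{-9/10}(B_1)} .
\]

\section{The static problem: structure near a cone point}\label{s3}

In this section $f\in H^1$ has mean zero and $\|f\|_{H^1}\le M$. By strong monotonicity, the equation
\begin{equation}\label{static}
\dv A(\nabla u)=f
\end{equation}
has a solution $u\in H^1$, unique up to a constant, and $\|\nabla u\|\le C_0\|f\|$. We put $a=A'(\nabla u)$. Derivatives of $a$ are taken in local Cartesian coordinates.

\subsection{The main result on the static problem}

At each cone point we define a radius $R$, which locates the passage from small to large gradients. Let $\mathfrak m(s)$ be the root mean square of $|\nabla u|$ over $\{s/2<r<s\}$, and set
\begin{equation}\label{R}
R^b=\sup_{0<s\le r_1}s^b\min\{(\mathfrak m(s)-1)_+,1\}.
\end{equation}
The number $r_1=r_1(M)\le1$ is fixed after Lemma \ref{rep}.

\begin{prop}\label{pstatic}
Let $\cN\ge1+\|f\|_{Y_0}$, the value $\cN=\infty$ being allowed.
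\begin{enumerate}[label=(\roman*)]
\item For each $p<\infty$, the functions $a^{[x]}$ and $A''(\nabla u)^{[x]}$ are bounded in $W^{1,p}(B_4)$ by a constant depending on $p$ and $M$. Moreover $r|\nabla a|\le C(1+r^{1-b}\cN)$.
\item For each $\eta>0$ there are $L\ge1$ and $r_0,\eta_1\in(0,\frac12)$, depending on $\eta$ and $M$, such that near each cone point
\[
|a-c_\infty I|\le\eta\ \text{ for }r\le R/L,\qquad |a-c_0I|\le\eta\ \text{ for }LR\le r\le r_0 .
\]
Wherever $r^{1-b}\cN\le\eta_1$, one has $r\le r_0$ and $r\partial_ra\le\frac{15}8a$. If in addition $r\le R/L$ or $r\ge LR$, then $r|\nabla a|\le\eta$.
\item If $v\in H^1$ and $g=\dv(a\nabla v)\in L^2$, then
\begin{gather}
\|r^{b-1}\nabla v\|+\|r^b\nabla^2v\|\le C\|g\|,\label{ell1}\\
\|r^b\nabla v\|_{L^p}\le C\sqrt p\,\|g\|\quad(2\le p<\infty),\label{ell2}\\
\|r^b\nabla v\|_{L^\infty}\le C\big(\|g\|+\|g\|_{Y_1}\big).\label{ell3}
\end{gather}
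\end{enumerate}
\end{prop}

We shall use the following facts about quasiconformal maps; see \cite[Chapters 3 and 5]{AIM}. For each measurable $\mu$ with $|\mu|\le k<1$, there is a unique quasiconformal homeomorphism $\chi$ of $\mathbb C$ that solves $\chi_{\bar\zeta}=\mu\chi_\zeta$ and fixes $0$ and $1$. We call such a map normalized. For fixed $k$, the normalized maps form a compact family, closed under inversion, whose derivatives are bounded in $L^p_{\rm loc}$ for some $p>2$. They have nonzero Jacobian almost everywhere, and composition with them preserves $W^{1,2}_{\rm loc}$. With $K=(1+k)/(1-k)$,
\begin{equation}\label{qs}
C_k^{-1}\Big|\frac{\zeta_1}{\zeta_2}\Big|^{K}\le\Big|\frac{\chi(\zeta_1)}{\chi(\zeta_2)}\Big|\le C_k\Big|\frac{\zeta_1}{\zeta_2}\Big|^{1/K}\qquad(0<|\zeta_1|\le|\zeta_2|).
\end{equation}
If $\mu\to0$ at $0$ or at $\infty$, then
\begin{equation}\label{log}
\log|\chi(\zeta)|/\log|\zeta|\to1
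\end{equation}
at that point. Indeed, near the point, $\chi$ is a conformal map composed with a normalized map of arbitrarily small dilatation, to which \eqref{qs} applies.

Near a cone point, $\zeta=r^\lambda e^{i\lambda\theta}$ is a conformal coordinate, and $z=re^{i\theta}$ is a flat coordinate on the universal cover of the punctured cone. The function $F=2\partial_zu$ satisfies $|F|=|\nabla u|$. It is multiplied by $e^{-2\pi i/\lambda}$ after one turn around the cone point. The proposition rests on two lemmas.

\begin{lem}\label{rep}
Near each cone point there are a normalized map $\chi(\zeta)$, with $k$ depending only on $A$, and a constant $c\in\mathbb C$, such that
\begin{equation}\label{repf}
|c|\le C_0\|f\|_{H^1},\qquad |F-c\chi^{1-1/\lambda}|\le C_0\|f\|_{H^1}\,r^\delta\quad\text{for }r<1 .
\end{equation}
If $\lambda>1$, then $c=0$.
\end{lem}

We fix $r_1$ so that the error in \eqref{repf} is at most $\frac12$ for $r\le r_1$ whenever $\|f\|_{H^1}\le M$.

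\begin{lem}\label{profile}
Let $\frac12<\lambda<1$, and let $U$ be a smooth solution of $\dv A(\nabla U)=0$ on the infinite punctured cone. Suppose that $2\partial_zU=c\chi^{1-1/\lambda}$, with $c\ne0$ and $\chi$ normalized. Then $a=A'(\nabla U)$ satisfies $r\partial_ra\le\frac{11}6a$, where $r\in(0,\infty)$ is the distance to the tip.
\end{lem}

\subsection{Proof of Lemma \ref{rep}}

\textbf{Step 1.} We derive a Beltrami equation. The function $U=\varrho^{-1}u^{[x]}$ solves $\dv A(\nabla U)=\varrho f^{[x]}$. Difference quotients give $U\in H^2_{\rm loc}$. The De Giorgi--Nash estimate for the differentiated equation \cite[Theorem 8.24]{GT} gives
\begin{equation}\label{dgn}
\|\nabla U\|_{C^\delta(B_6)}\le C_0\big(\|\nabla U\|_{L^2(B_8)}+\|\varrho f^{[x]}\|_{L^4(B_8)}\big).
\end{equation}
In particular,
\begin{equation}\label{crude}
|\nabla u|\le C_0\|f\|_{H^1}\,r^{-1}.
\end{equation}
Let $a_\pm$ be the larger and the smaller eigenvalue of $a$. Since $F_{\bar z}=\frac12\Delta u$ and $F_z=2u_{zz}$, the equation $\tr(a\nabla^2u)=f$ can be written as
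\begin{equation}\label{belt}
F_{\bar z}=\mu F_z+\frac f{\tr a},\qquad |\mu|\le\frac{a_+-a_-}{a_++a_-}\le k<1 ,
\end{equation}
where we put $\mu=0$ if $F_z=0$. The differential $\mu\,d\bar z/dz$ is single-valued on the cone. Write it in the coordinate $\zeta$, extend it by zero for $|\zeta|\ge1$, and let $\chi$ be the corresponding normalized map.

\textbf{Step 2.} We remove the source. The form $d\chi$ is a multiple of $dz+\mu\,d\bar z$. So $F$, as a function of $\chi$, solves
\[
\partial_{\bar\chi}F=\tilde f,\qquad |\tilde f|\le C_0|f|\,|D_\chi z| .
\]
The chart $re^{i\lambda\theta}$ is bi-Lipschitz on the cone, and it is a normalized quasiconformal function of $\chi$. Hence $|D_\chi z|$ is locally integrable to a power larger than $2$. For $p>2$ close to $2$, integration over the image of $\{r<1\}$ in the $\chi$-plane gives
\[
\int|\tilde f|^p\le C_0\Big(\int|f|^{2p}|D_\chi z|^2\Big)^{1/2}\Big(\int|D_\chi z|^{2p-2}\Big)^{1/2}\le C_0\|f\|_{H^1}^p .
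\]
Here we used that $|D_\chi z|^2$ is comparable to the Jacobian. Let $\tau=2-1/\lambda$ if $\lambda<1$, and $\tau=1-1/\lambda$ if $\lambda>1$. Then $0<\tau<1$, and $\chi^{-\tau}F$ is single-valued. Extend $\tilde f$ by zero and set
\[
S(\chi)=\frac{\chi^\tau}\pi\int\frac{w^{-\tau}\tilde f(w)}{\chi-w}\,dA(w).
\]
Take $p$ so close to $2$ that $(1+\tau)p'>2$. H\"older's inequality and scaling give $|S|\le C_0\|f\|_{H^1}|\chi|^{1-2/p}$. The function $\mathcal H=\chi^{-\tau}(F-S)$ is holomorphic in a punctured disc of fixed size. By \eqref{crude} and \eqref{qs}, it is meromorphic at $0$.

\textbf{Step 3.} We bound the order of the pole. Suppose that it is $j\ge1$. Then $|\nabla u|$ is comparable to $|\chi|^{\tau-j}$ near the cone point and tends to infinity. Hence $a\to c_\infty I$ and $\mu\to0$. By \eqref{log},
\[
|\nabla u|=r^{-(j-\tau)\lambda+o(1)} .
\]
Now \eqref{static} is a linear uniformly elliptic equation with the bounded coefficient $\kappa(|\nabla u|)/|\nabla u|$. Meyers' theorem \cite{Me}, applied in the bi-Lipschitz chart, gives $\nabla u\in L^q$ for some $q>2$. Therefore $(j-\tau)\lambda<1$. This excludes a pole when $\lambda>1$, and forces $j=1$ when $\lambda<1$.

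Let $c$ be the residue of $\mathcal H$. By \eqref{crude}, $|\mathcal H|\le C_0\|f\|_{H^1}$ on a circle of fixed radius. Cauchy's formula gives the same bound for $c$, and the maximum principle gives it for $\mathcal H-c/\chi$ inside the circle. With \eqref{qs}, this proves \eqref{repf} for small $r$. For the other values of $r$ it follows from \eqref{crude}. \qed

\subsection{Proof of Lemma \ref{profile}}

Put $m=\lambda/(1-\lambda)>1$, so that $2\partial_zU=c\chi^{-1/m}$.

\textbf{Step 1.} We pass to the hodograph plane. Write $\xi=\nabla U=\gamma(\cos\vartheta,\sin\vartheta)$. By hypothesis, $x\mapsto\xi$ is a homeomorphism between the universal covers of the punctured cone and of $\R^2\setminus\{0\}$. It is locally quasiconformal up to a reflection, and one turn around the cone increases $\vartheta$ by $2\pi/m$. The dilatation of $\chi$ is that of $\partial_zU$. By \eqref{belt} it tends to zero at both ends of the cone, since $\gamma\to\infty$ at one end and $\gamma\to0$ at the other. So \eqref{log} gives, uniformly in $\vartheta$,
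\begin{equation}\label{rg}
r=\gamma^{-m-1+o(1)}\qquad\text{as }\gamma\to0\text{ and as }\gamma\to\infty .
\end{equation}

The Legendre transform $\psi=x\cdot\xi-U$ has period $2\pi/m$ in $\vartheta$, and $\nabla_\xi\psi=x$. Thus $\psi\in W^{2,2}_{\rm loc}$ and $\nabla^2\psi=(\nabla^2U)^{-1}$ almost everywhere. The equation for $U$ becomes
\begin{equation}\label{hodo}
\gamma^2\psi_{\gamma\gamma}+n(\gamma)\big(\gamma\psi_\gamma+\psi_{\vartheta\vartheta}\big)=0 .
\end{equation}
Hence $\psi$ is smooth, and $x\mapsto\xi$ is a diffeomorphism.

\textbf{Step 2.} We identify $\psi$. Expand $\psi=\sum_j\psi_j(\gamma)e^{ijm\vartheta}$. Since $|\nabla\psi|=r$, \eqref{rg} gives, at both ends,
\begin{equation}\label{modes}
|\psi_0'|\le\gamma^{-m-1+o(1)},\qquad|\psi_j|\le\gamma^{-m+o(1)}\quad(j\ne0).
\end{equation}
Equation \eqref{hodo} reads $(\kappa\psi_j')'=n\kappa j^2m^2\gamma^{-2}\psi_j$. In particular $\kappa\psi_0'$ is constant, and \eqref{modes} at infinity forces $\psi_0'=0$.

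Let $j\ne0$, and let $h\not\equiv0$ be a real solution of the $j$-th equation that tends to zero at infinity. Then $hh'<0$ everywhere, since otherwise $|h|$ would increase from some point on. So such solutions have no zeros, and any two of them are proportional. The function $q=-\gamma h'/h$ is positive and solves
\begin{equation}\label{ric}
\gamma q'=q(q+1)-n(q+j^2m^2)\qquad\text{on }(0,\infty).
\end{equation}
As $\gamma\to0$ we have $n\to1$. For small $\gamma$, the right side of \eqref{ric} is therefore below a negative constant as long as $0<q\le|j|m-\ve$. It follows that $\liminf_{\gamma\to0}q\ge|j|m$, and so $|h|\ge\gamma^{-|j|m+o(1)}$. By \eqref{modes}, $\psi_j=0$ for $|j|\ge2$. After a shift of $\vartheta$,
\[
\psi=\text{const}+h(\gamma)\cos m\vartheta .
\]
This is the separated solution of \cite{Ne,Ri}. From now on $q$ refers to $j=1$. If $n\le1$, then $\gamma q'\ge q^2-m^2$. Since $q$ exists for all $\gamma$, we conclude that
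\begin{equation}\label{qm}
0<q\le m\qquad\text{if }n\le1 .
\end{equation}

\textbf{Step 3.} We compute $r\partial_ra$. We use the frame $e=\xi/\gamma$, $e^\perp$, in which $a=\operatorname{diag}(\kappa',\kappa/\gamma)$. Put $\mathsf c=\cos m\vartheta$, $\mathsf s=\sin m\vartheta$, $P_1=q+m^2$ and $P_2=m(q+1)$. Then
\[
x=-\frac h\gamma\begin{pmatrix}q\mathsf c\\ m\mathsf s\end{pmatrix},\qquad
\nabla^2\psi=\frac h{\gamma^2}\begin{pmatrix}nP_1\mathsf c&P_2\mathsf s\\ P_2\mathsf s&-P_1\mathsf c\end{pmatrix}.
\]
Let $(y_1,y_2)$ be the unit vector in the direction of $(\sqrt nP_1\mathsf c,P_2\mathsf s)$, and set
\[
\alpha_1=\frac q{n(q+m^2)},\qquad\alpha_2=\frac1{q+1},\qquad\bar\alpha=\alpha_1y_1^2+\alpha_2y_2^2 .
\]
Inverting the Hessian gives
\[
r\partial_r\xi=(\nabla^2\psi)^{-1}x=-\gamma\big(\bar\alpha\,e+\sqrt n\,(\alpha_1-\alpha_2)y_1y_2\,e^\perp\big).
\]
The derivative of $A'$ in the direction $e$ is $\operatorname{diag}(\kappa'',(\kappa/\gamma)')$. Its derivative in the direction $e^\perp$ is off-diagonal, with entries $(\kappa'-\kappa/\gamma)/\gamma$. With $\nu=\gamma\kappa''/\kappa'$, we obtain
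\begin{equation}\label{matrix}
a^{-1/2}(2a-r\partial_ra)a^{-1/2}=
\begin{pmatrix}2+\nu\bar\alpha&(n-1)(\alpha_1-\alpha_2)y_1y_2\\(n-1)(\alpha_1-\alpha_2)y_1y_2&2+(n-1)\bar\alpha\end{pmatrix}.
\end{equation}

By (A2), $\nu\ge-1$. Always $0<\alpha_2<1$. If $\frac13\le n\le1$, then \eqref{qm} gives $0<\alpha_1\le1/(n(m+1))\le\frac32$. The diagonal entries of \eqref{matrix} are then at least $\frac12$ and $1$, and the off-diagonal entry has modulus at most $\frac12$. If $1\le n\le3$, then $0<\alpha_1\le1$. The diagonal entries are at least $1$ and $2$, and the off-diagonal entry has modulus at most $1$. In both cases the matrix is at least $\frac16I$. \qed

\subsection{Proof of Proposition \ref{pstatic}}

(i) Near a cone point put $\Phi=|c||\chi|^{1-1/\lambda}$, so that $\big||\nabla u|-\Phi\big|\le Cr^\delta$. If $c\ne0$, then \eqref{qs} gives, for $r(x)\le r(y)<1$,
\begin{equation}\label{Phi}
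C_0^{-1}\Big(\frac{r(y)}{r(x)}\Big)^{\delta}\le\frac{\Phi(x)}{\Phi(y)}\le C_0\Big(\frac{r(y)}{r(x)}\Big)^{C_0}.
\end{equation}
Together with \eqref{crude}, this shows that everywhere on $\Sigma$
\begin{equation}\label{har}
|\nabla u(y)|\le C\big(|\nabla u(y')|+r(x)^\delta\big)\qquad\text{for }y,y'\in B(x,8\varrho).
\end{equation}
Let $U=\varrho^{-1}u^{[x]}$ and $\Lambda=1+|\nabla u(x)|$. By \eqref{har}, $1+|\nabla U|$ is comparable to $\Lambda$ on $B_8$. By Sobolev's inequality, $\varrho f^{[x]}$ is bounded in every $L^p(B_8)$, $p<\infty$. So \eqref{dgn} gives $\|\nabla U\|_{C^\delta(B_6)}\le C\Lambda$. By the decay of $A''$ in \eqref{A}, $a^{[x]}$ is then bounded in $C^\delta(B_6)$, independently of $\Lambda$. The interior $W^{2,p}$ estimate gives $\|\nabla^2U\|_{L^p(B_4)}\le C_p\Lambda$, and \eqref{A} yields the first assertion. Schauder's estimate and \eqref{har} give
\begin{equation}\label{sch}
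\|\nabla^2U\|_{C^{1/10}(B_{1/2})}\le C\big(|\nabla u(x)|+r^\delta+r^{1-b}\cN\big).
\end{equation}
Consequently
\begin{equation}\label{ga}
r|\nabla a|\le C|A''(\nabla u)|\big(|\nabla u|+r^\delta+r^{1-b}\cN\big),
\end{equation}
which gives the second assertion.

(ii) Let $0<\ve<1$. We claim that, for suitable $L$ and $r_0$,
\begin{equation}\label{zones}
|\nabla u|\ge1/\ve\ \text{ for }r\le R/L,\qquad|\nabla u|\le\ve\ \text{ for }LR\le r\le r_0 .
\end{equation}
If $R>0$, there is $s\in[R/2,r_1]$ with $\mathfrak m(s)>1$. So $\Phi\ge\frac12$ at some point with $r\ge R/4$, and \eqref{Phi} gives the first half of \eqref{zones}. Conversely, suppose that $\Phi(x)\ge\ve/2$ and $r(x)\le r_1$. By \eqref{Phi}, there is $L'=L'(\ve)\ge1$ such that $\Phi\ge3$ for $r\le r(x)/L'$. Then $\mathfrak m(r(x)/L')\ge2$, so $R\ge r(x)/L'$. This gives the second half, for $L>L'$ and $r_0$ small.

We may assume that $\eta$ is so small that $\eta I\le A'$. Choose $\ve$ small, and then $\eta_1\le r_0^{1-b}$ small. By \eqref{A} and \eqref{ga}, $r|\nabla a|\le\eta$ at every point where $r^{1-b}\cN\le\eta_1$ and $|\nabla u|\notin(\ve,1/\ve)$. In view of \eqref{zones}, it only remains to prove $r\partial_ra\le\frac{15}8a$ at the points where $|\nabla u|\in(\ve,1/\ve)$, after decreasing $\eta_1$.

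Suppose that this fails for sequences $f_i,u_i,x_i$ with $r(x_i)^{1-b}\cN_i\to0$. We may assume that $x_i$ tends to one cone point. By Lemma \ref{rep}, $\lambda<1$ there, and $\Phi_i(x_i)$ is bounded above and below. Dilate by $s_i=r(x_i)$, putting $U_i(x)=s_i^{-1}u_i(s_ix)+\text{const}$, and rotate so that $x_i$ becomes a fixed point $x_*$. By \eqref{Phi} and \eqref{dgn}, a subsequence converges in $C^1_{\rm loc}$ on the infinite punctured cone to a solution $U$ of $\dv A(\nabla U)=0$. This solution is smooth. The maps $\chi_i(s_i^\lambda\zeta)/\chi_i(s_i^\lambda)$ are normalized, so a subsequence of them converges too. By \eqref{repf}, $U$ satisfies the hypothesis of Lemma \ref{profile}. By \eqref{sch}, $U_i\to U$ in $C^2$ near $x_*$. Since $\frac{11}6<\frac{15}8$, this is a contradiction.

(iii) Near a cone point let $\mathcal D(s)=\int_{r<s}|\nabla v|^2$. Fix $\lambda'$ with $1-b<\lambda'<\min(1,\lambda)$, and let $0<\tau<1$. Let $v_s$ be the harmonic function in $\{r<s\}$ with the boundary values of $v$. Separation of variables gives
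\[
\int_{r<\tau s}|\nabla v_s|^2\le\tau^{2\lambda}\int_{r<s}|\nabla v_s|^2\le\tau^{2\lambda}\mathcal D(s).
\]
Suppose that $s\le r_0$, and that $s\le R/L$ or $\tau s\ge LR$. By (ii), $|a-\bar cI|\le\eta$ for $\tau s<r<s$, where $\bar c$ is $c_\infty$ or $c_0$. Testing the equation with $v-v_s$ gives
\[
\int_{r<s}|\nabla(v-v_s)|^2\le C_0s^2\|g\|^2+C_0\int_{r<s}|a-\bar cI|^2|\nabla v_s|^2 .
\]
Hence
\[
\mathcal D(\tau s)\le C_0(\tau^{2\lambda}+\eta^2)\mathcal D(s)+C_0s^2\|g\|^2 .
\]
Choose $\tau$ and $\eta$ so that $C_0(\tau^{2\lambda}+\eta^2)\le\tau^{2\lambda'}$, and iterate along $s=\tau^jr_0$. The number of excluded values of $j$ is bounded independently of $R$, and for them we use $\mathcal D(\tau s)\le\mathcal D(s)$. Since $\|\nabla v\|\le C_0\|g\|$, we obtain $\mathcal D(s)\le Cs^{2\lambda'}\|g\|^2$.

Summation over dyadic annuli bounds $\|r^{b-1}\nabla v\|$. By (i), the interior $H^2$ estimate holds uniformly for the equations $\dv(a^{[x]}\nabla v^{[x]})=\varrho^2g^{[x]}$. This gives the rest of \eqref{ell1}. Thus $r^b|\nabla v|$ is bounded in $H^1$ by $C\|g\|$, and the two-dimensional Sobolev inequality gives \eqref{ell2}. Finally, \eqref{ell3} follows from \eqref{ell1} and Schauder's estimate in divergence form for the same equations. \qed

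\section{The linearized problem (I): the Morawetz estimate}\label{s4}

\subsection{The main result on the linearized problem}

Fix admissible data as in Theorem \ref{main}, and let $M\ge M_0$ and $T\le1$. Our unknown will be the acceleration $f=u_{tt}$. Put
\[
N_f(t)=\|f(t)\|_{Y_0}+\|f_t(t)\|_{Y_1}.
\]
Let $\cK$ be the set of functions $f$ on $[0,T]\times\Sigma$, of mean zero for each $t$, such that $f(0)=u_2$, $f_t(0)=u_3$, and
\begin{equation}\label{K}
\|f\|_{L^\infty H^1}+\|f_t\|_{L^\infty L^2}+\|f_{tt}\|_{L^\infty H^{-1}}\le M,\qquad\|N_f\|_{L^3(0,T)}\le1 .
\end{equation}
By weak continuity, the bounds for $f$ and $f_t$ hold at every time. For $f\in\cK$, let $u(t)$ be the solution of $\dv A(\nabla u(t))=f(t)$ that has the same mean as $u_0+tu_1$. Put $a=A'(\nabla u)$ and $\cN=1+N_f$. Then
\begin{equation}\label{N}
\|\cN\|_{L^2(0,T)}\le2T^{1/6}.
\end{equation}

\begin{lem}\label{time}
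The function $u$ belongs to $W^{2,\infty}(0,T;H^1)$ and satisfies \eqref{ic}. With $G=A''(\nabla u)[\nabla u_t,\nabla u_t]$,
\begin{equation}\label{ft}
f_t=\dv(a\nabla u_t),\qquad f_{tt}=\dv(a\nabla u_{tt}+G).
\end{equation}
At each cone point, $R(t)^b$ is Lipschitz with constant $C$. Moreover,
\begin{gather}
\|\nabla u_{tt}\|\le C,\qquad\|\nabla u_t\|_{L^4}\le\|\nabla u_1\|_{L^4}+CT^\delta,\label{t1}\\
|\nabla u_t|+|a_t|\le Cr^{-b}\cN,\qquad\|r^bG_t\|\le C\cN,\label{t2}\\
\|\dv G\|_{L^2(B(x,4\varrho))}\le C\varrho^{-2b}\cN.\label{t3}
\end{gather}
\end{lem}

\begin{proof}
By strong monotonicity, $u$ is Lipschitz in time with values in $H^1$. Its difference quotients solve uniformly elliptic linear equations. Their coefficients converge in measure to $a(t)$, and their right sides converge in $H^{-1}$ to $f_t(t)$. So $u_t(t)$ exists in $H^1$ for every $t$ and solves the first equation in \eqref{ft}. In particular, \eqref{ic} holds.

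We apply Proposition \ref{pstatic}(iii) to $v=u_t$. Estimate \eqref{ell1} gives $|\partial_t\mathfrak m(s)|\le Cs^{-b}$. So $R^b$ is a supremum of uniformly Lipschitz functions. Estimate \eqref{ell3} gives the first bound in \eqref{t2}. Since $b<\frac12$, \eqref{ell2} bounds $\nabla u_t$ in $L^q$ for some $q>4$. Thus $a$ is Lipschitz in time with values in $L^4$. The identity
\[
\dv\big(a(t)\nabla(u_t(t)-u_t(s))\big)=f_t(t)-f_t(s)-\dv\big((a(t)-a(s))\nabla u_t(s)\big)
\]
now shows that $u_t$ is Lipschitz with values in $H^1$. This proves the second equation in \eqref{ft} and the first bound in \eqref{t1}. The second bound in \eqref{t1} follows by interpolation between $L^2$ and $L^q$.

Next, $|G_t|\le C_0(|\nabla u_t|^3+|\nabla u_t||\nabla u_{tt}|)$, so
\begin{equation}\label{Gt}
\|r^bG_t\|\le C_0\big\|r^{-2b}(r^b|\nabla u_t|)^3\big\|+C\cN\|\nabla u_{tt}\| .
\end{equation}
Since $2b<1$, the function $r^{-2b}$ belongs to $L^p$ for some $p>2$. So \eqref{ell2} bounds the first term, and \eqref{t2} follows.

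Finally, on $B(x,4\varrho)$, Proposition \ref{pstatic}(i) gives $\|\nabla(A''(\nabla u))\|_{L^4}\le C\varrho^{-1/2}$. On the same ball, \eqref{ell1} and Sobolev's inequality give $\|\nabla^2u_t\|_{L^2}\le C\varrho^{-b}$ and $\|\nabla u_t\|_{L^8}\le C\varrho^{1/4-b}$. The product rule and \eqref{t2} yield \eqref{t3}.
\end{proof}

The linearized problem is
\begin{equation}\label{lin}
w_{tt}=\dv(a\nabla w+G),\qquad w(0)=u_2,\quad w_t(0)=u_3 .
\end{equation}
An \emph{energy solution} is a weak solution in $L^\infty H^1\cap W^{1,\infty}L^2$.

\begin{prop}\label{plin}
There is $T_1(M)>0$ such that, for $T\le T_1$ and $f\in\cK$, problem \eqref{lin} has a unique energy solution. It has mean zero and satisfies
\begin{gather}
\|\partial w\|_{L^\infty L^2}\le C_0\big(\|\partial w(0)\|+\|G\|_{L^\infty L^2}\big)+C\|r^bG_t\|_{L^2L^2},\label{l1}\\
\|N_w\|_{L^4(0,T)}\le C.\label{l2}
\end{gather}
\end{prop}

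The proof is given in Section \ref{s5}. Its main ingredient is an estimate for the homogeneous equation with truncated coefficients. For $0<d<\frac12$, let $r_d=\max(r,d)$. Let $a^d=a$ for $r\ge d$, and continue $a^d$ as a constant along rays for $r<d$. Then $|a^d_t|\le Cr_d^{-b}\cN$, which belongs to $L^1L^\infty$. By the classical variational theory \cite[Chapter 3]{LM}, the equation
\begin{equation}\label{hom}
\vp_{tt}=\dv(a^d\nabla\vp)
\end{equation}
is well-posed in $CH^1\cap C^1L^2$, and its solutions satisfy the energy identity.

\begin{lem}\label{mor}
There is $T_1(M)>0$ such that, for $T\le T_1$, every solution of \eqref{hom} and every $t_0\in[0,T]$ satisfy
\begin{equation}\label{me}
\|\partial\vp\|_{L^\infty L^2}\le C_0\|\partial\vp(t_0)\|,\qquad\|r_d^{-b}\partial\vp\|_{L^2L^2}\le C\|\partial\vp(t_0)\| ,
\end{equation}
uniformly in $d$. For all data in $H^1\times L^2$ at time $t_0$, the equation $\vp_{tt}=\dv(a\nabla\vp)$ has an energy solution that satisfies \eqref{me} with $r$ in place of $r_d$.
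\end{lem}

\subsection{Proof of Lemma \ref{mor}}

The last assertion follows from the first by a weak limit as $d\to0$. In the proof of \eqref{me} we write $a$ for $a^d$, and we put $p=\vp_t$, $V=\nabla\vp$ and $\mathcal E=\sup_t\|\partial\vp\|^2$. Steps 1--4 take place near one cone point. A bar denotes the mean over a circle $r=\text{const}$, and a prime denotes $\partial_r$. The components of $V$ in the polar orthonormal frame are $V_r$ and $V_\theta$. Integrals are taken with respect to area.

\textbf{Step 1.} We derive two identities. Let $k(r)$ and $\ell(r)$ be smooth, constant near $r=0$, and zero near $r=1$. Multiplying the equation by $rkV_r$ gives
\begin{equation}\label{id1}
\begin{split}
-\frac d{dt}\int rk\,pV_r=\int&\Big(k+\frac{rk'}2\Big)(p^2-aV\cdot V)\\
&+k\Big(a-\frac r2\partial_ra\Big)V\cdot V+rk'(aV)_rV_r .
\end{split}
\end{equation}
In two dimensions, the usual multiplier $\ell\vp$ produces a term of the wrong sign on radial functions. For the radial part we use instead
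\[
J(t,r)=\frac1r\int_0^r\bar p(t,s)\,s\,ds .
\]
It satisfies $(rJ)'=r\bar p$ and, by the equation, $J_t=\overline{(aV)_r}$. Integration by parts gives
\begin{align*}
\frac d{dt}\int\ell p(\vp-\bar\vp)&=\int\ell(p^2-\bar p^2-aV\cdot V)+\ell(aV)_r\bar\vp'-\ell'(aV)_r(\vp-\bar\vp),\\
\frac d{dt}\int\ell J\bar\vp'&=\int\ell(aV)_r\bar\vp'-\ell\bar p^2-\ell'J\bar p .
\end{align*}
Subtracting, we find
\begin{equation}\label{id2}
\frac d{dt}\int\ell\big(p(\vp-\bar\vp)-J\bar\vp'\big)=\int\ell(p^2-aV\cdot V)-\ell'(aV)_r(\vp-\bar\vp)+\ell'J\bar p .
\end{equation}

To justify these identities, first mollify $a$ in time and take data for which $\vp\in C^1H^1\cap C^2L^2$. Then $\vp(t)\in H^2_{\rm loc}$ away from the cone points. The coefficient $rk$ vanishes to first order at $r=0$. So a cutoff at radius $s$ creates an error bounded by the energy in $\{r<2s\}$, which tends to zero with $s$. The approximate solutions converge in the energy norm, and $|r\partial_ra|\le C\cN\in L^2(0,T)$. Hence the identities, integrated in time, pass to the limit.

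We shall also use two elementary inequalities. Since $\lambda>\frac12$, on every circle
\begin{equation}\label{poi}
\oint(\vp-\bar\vp)^2\le4r^2\oint V_\theta^2 .
\end{equation}
For every positive nonincreasing function $k(r)$, Hardy's inequality in the variable $r^2$ gives
\begin{equation}\label{hardy}
\int_{r<1}k\,J^2/r^2\le\int_{r<1}k\,p^2 .
\end{equation}

\textbf{Step 2.} We choose the weights. Let $\rho(t)$ be a Lipschitz function such that
\begin{equation}\label{rho}
d\le\rho\le C,\qquad|\rho_t|\le C\rho^{1-b}.
\end{equation}
Fix a smooth nondecreasing function $Y$ with $Y=0$ on $(-\infty,0]$ and $Y=1$ on $[1,\infty)$. Let $\sigma=\min\{\frac1{32},\frac{1-2b}4\}$, and let $\ve\in(0,1)$ be chosen below. Define
\[
\beta=b\,Y\big(\ve\log(r/\rho)\big),\qquad rk'=-2\beta k,\qquad\ell=(1-\beta-\sigma)k,
\]
with $k$ normalized by $k=r^{-2b}$ for $r\ge e^{1/\ve}\rho$. Then $k$ is comparable to $(r+\rho)^{-2b}$, with constants depending on $\ve$. For $r\le\rho$, both $k$ and $\ell$ are independent of $r$. With absolute constants in $O(\ve)$,
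\begin{equation}\label{ell}
r\ell'=-\big(2\beta(1-\beta-\sigma)+O(\ve)\big)k,\qquad(r\partial_r)^2\ell=\big(4\beta^2(1-\beta-\sigma)+O(\ve)\big)k .
\end{equation}

Let $\varsigma(r)$ be a fixed cutoff, equal to $1$ for $r\le\frac12$ and to $0$ near $r=1$. Set
\[
\mathcal M(t)=-\int\varsigma\Big(rk\,pV_r+\ell\big(p(\vp-\bar\vp)-J\bar\vp'\big)\Big).
\]
Since $rk\le C$, \eqref{poi} and \eqref{hardy} give $|\mathcal M|\le C\mathcal E$. We call a term \emph{acceptable} if its modulus is at most
\[
C\cN(t)\,\mathcal E^{1/2}\|r_d^{-b}\partial\vp(t)\| .
\]
All terms coming from $\frac12\le r<1$ are acceptable, so we suppress $\varsigma$ below. The derivatives $k_t$ and $\ell_t$ vanish for $r\ge e^{1/\ve}\rho$. Elsewhere, \eqref{rho} gives $r(|k_t|+|\ell_t|)\le C\rho^{1-3b}\le Cr_d^{-b}$. By \eqref{poi} and \eqref{hardy}, the terms containing them are acceptable as well. Thus \eqref{id1} and \eqref{id2} show that, up to acceptable terms, $d\mathcal M/dt$ equals
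\begin{equation}\label{bulk}
\int\sigma kp^2+k\Big((1-\sigma)a-\frac r2\partial_ra\Big)V\cdot V-2\beta k(aV)_rV_r+\ell'(aV)_r(\vp-\bar\vp)-\ell'J\bar p .
\end{equation}

\textbf{Step 3.} We bound \eqref{bulk} from below. By \eqref{ell} and \eqref{hardy}, its last term satisfies
\[
-\int\ell'J\bar p=\frac12\int\big((r\partial_r)^2\ell-2r\ell'\big)\frac{J^2}{r^2}\ge-C_0\ve\int kp^2 .
\]
The third and fourth terms are supported in $r\ge\rho$. Let $\bar c$ be $c_0$ or $c_\infty$, and replace $a$ by $\bar cI$ in these two terms. By \eqref{poi}, the error on each circle is at most $C_0k\sup_\theta|a-\bar cI|\oint|V|^2$. Since $4\beta^2(1-\beta)\le\beta$, \eqref{ell} and \eqref{poi} give
\[
\int\ell'V_r(\vp-\bar\vp)=-\frac12\int\frac{(r\partial_r)^2\ell}{r^2}(\vp-\bar\vp)^2\ge-\int_{r>\rho}(2\beta+C_0\ve)kV_\theta^2 .
\]
Fix $\ve$ so that $C_0\ve\le\sigma/2$. Up to acceptable terms, we have shown that
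\begin{equation}\label{low}
\frac{d\mathcal M}{dt}\ge\int k\Big(\frac\sigma2p^2+BV\cdot V\Big),
\end{equation}
where
\[
B=(1-\sigma)a-\frac r2\partial_ra-\mathbf 1_{r>\rho}\Big(\bar c\,(2b+\sigma)+C_0\sup_\theta|a-\bar cI|\Big)I .
\]

Fix a small $\eta$, depending only on $A$, $\Sigma$ and $b$, and take $L$, $r_0$ and $\eta_1$ from Proposition \ref{pstatic}(ii). At each time we divide the circles into four classes.
\begin{enumerate}[label=(\alph*)]
\item Circles with $r>d$ and $r^{1-b}\cN>\eta_1$. Proposition \ref{pstatic}(i) gives $k|B|\le Cr^{1-3b}\cN\le Cr^{-b}\cN$, and $k$ obeys the same bound. So both $\int kBV\cdot V$ and $\int k|V|^2$, taken over these circles, are acceptable.
\item The other circles with $r\le\rho$. Here $r\partial_ra\le\frac{15}8a$, by Proposition \ref{pstatic}(ii) if $r>d$, and because $\partial_ra=0$ if $r<d$. Hence $B\ge\frac1{32}a$.
\item The other circles with $r>\rho$ on which $|a-\bar cI|\le\eta$ and $r|\nabla a|\le\eta$. Here $B\ge(\bar c(1-2b-2\sigma)-C_0\eta)I\ge\bar c\sigma I$, by the choice of $\eta$.
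\item The remaining circles, on which $|B|\le C$. We denote their union in space-time by $Z$.
\end{enumerate}
Put $\mathcal W=\|r_d^{-b}\partial\vp\|_{L^2L^2}$, which is finite because $d>0$. Integrating \eqref{low} in time and using \eqref{N}, we obtain
\begin{equation}\label{gen}
\iint_{r<1}(r+\rho)^{-2b}|\partial\vp|^2\le C\mathcal E+C\mathcal E^{1/2}\mathcal W+C\iint_Z(r+\rho)^{-2b}|V|^2 .
\end{equation}

\textbf{Step 4.} We apply \eqref{gen} twice. First take $\rho=d+LR(t)$ and $\bar c=c_0$. Condition \eqref{rho} holds because $R^b$ is Lipschitz. By Proposition \ref{pstatic}(ii), $Z$ is empty. Therefore
\begin{equation}\label{first}
\iint_{r<1}(r+d+LR)^{-2b}|\partial\vp|^2\le C\mathcal E+C\mathcal E^{1/2}\mathcal W .
\end{equation}
Next take $\rho=d$ and $\bar c=c_\infty$. By the same proposition, $Z\subset\{r>R/L\}$. On this set, $(r+d)^{-2b}\le C(r+d+LR)^{-2b}$. So the last term of \eqref{gen} is bounded by \eqref{first}.

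\textbf{Step 5.} We conclude. Summing over the cone points and adding the region $r=1$, we get $\mathcal W^2\le C\mathcal E+C\mathcal E^{1/2}\mathcal W$. Hence $\mathcal W^2\le C\mathcal E$. The energy identity, \eqref{t2} and \eqref{N} now give
\[
\mathcal E\le C_0\|\partial\vp(t_0)\|^2+C_0\iint|a_t||V|^2\le C_0\|\partial\vp(t_0)\|^2+CT^{1/6}\mathcal E .
\]
For small $T$ the last term is absorbed, and \eqref{me} follows. \qed

\section{The linearized problem (II): solvability and pointwise estimates}\label{s5}

In this section we prove Proposition \ref{plin}.

\subsection{Existence, uniqueness and the energy estimate}

Let $G^d=\mathbf 1_{r>d}\,G$. By \eqref{t2}, $G^d_t\in L^2L^2$. So \eqref{lin}, with $a^d$ and $G^d$ in place of $a$ and $G$, has a solution $w=w^d\in CH^1\cap C^1L^2$ by the classical theory.

We have no weighted bound for $\nabla w$, since the source $G$ is itself singular. We therefore pair $w$ with a solution of the homogeneous equation. For a solution $\vp$ of \eqref{hom}, the polarized energy identity is
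\begin{equation}\label{pol}
\frac d{dt}\int w_t\vp_t+(a^d\nabla w+G^d)\cdot\nabla\vp=\int(a^d_t\nabla w+G^d_t)\cdot\nabla\vp .
\end{equation}
Its right side is at most $(C\cN\|\nabla w\|+\|r^bG_t\|)\,\|r_d^{-b}\nabla\vp\|$ in modulus. Let $\vp$ have the same Cauchy data as $w$ at time $t_0$. Integrate \eqref{pol} over $[0,t_0]$, use \eqref{me} and \eqref{N}, and divide by $\|\partial w(t_0)\|$. This gives
\[
\|\partial w(t_0)\|\le C_0\big(\|\partial w(0)\|+\|G\|_{L^\infty L^2}\big)+CT^{1/6}\|\partial w\|_{L^\infty L^2}+C\|r^bG_t\|_{L^2L^2}.
\]
After decreasing $T_1$, we obtain \eqref{l1} for $w^d$, uniformly in $d$. The mean of $w^d$ vanishes, because those of $u_2$ and $u_3$ do. A weak limit as $d\to0$ is an energy solution of \eqref{lin} that satisfies \eqref{l1}.

Let $w$ be the difference of two energy solutions, and let $\vp$ be an energy solution of $\vp_{tt}=\dv(a\nabla\vp)$. Mollification in time shows that
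\[
\frac d{dt}\int(w\vp_t-w_t\vp)=\langle\vp_{tt},w\rangle-\langle w_{tt},\vp\rangle=0 .
\]
By Lemma \ref{mor}, we may take $\vp(t_0)=0$ and $\vp_t(t_0)=w(t_0)$. Hence $w(t_0)=0$ for every $t_0$.

\subsection{The pointwise estimate}

We use the following case of Tataru's Strichartz estimates \cite{Ta}; see also the account in \cite{SS}. Let $g(s,y)$ be a bounded, uniformly positive, symmetric matrix field on $I\times\R^2$, where $|I|\le1$, and suppose that $\partial_{s,y}g\in L^1(I;L^\infty)$. Then, for each $\varkappa>\frac56$,
\begin{equation}\label{tat}
\|\langle D_y\rangle^{-\varkappa}\partial_{s,y}\phi\|_{L^4L^\infty}\lesssim\|\partial_{s,y}\phi\|_{L^\infty L^2}+\|\phi_{ss}-\dv(g\nabla\phi)\|_{L^1L^2}.
\end{equation}
The constant depends only on $\varkappa$ and on the stated bounds for $g$. We take $\varkappa=\frac78$. Then the left side of \eqref{tat}, together with $\|\phi\|_{L^\infty L^2}$, controls $\phi$ in $L^4C^{1/10}$ and $\phi_s$ in $L^4C^{-9/10}$ on bounded discs.

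By \eqref{l1} and Lemma \ref{time}, $\|w\|_{L^\infty H^1}+\|w_t\|_{L^\infty L^2}\le C$. Fix $x$ and an interval $I'=[t_1,t_2]\subset[0,T]$ of length at most $\varrho=\varrho(x)$. Rescale by $t=t_1+\varrho s$, and let $W(s,y)=w(t,x+\varrho y)$. By Proposition \ref{pstatic}(i) and \eqref{t2}, the rescaled coefficient $g$ satisfies, on $B_4$,
\[
\|\partial_{s,y}g\|_{L^1L^\infty}\le C\int_{I'}\big(\varrho^{-1}+\varrho^{-b}\cN\big)\,dt\le C(1+\varrho^{1/2-b})\le C .
\]
We extend $g$ from $B_3$ to $\R^2$ by interpolating it with the identity matrix. Scale invariance of the energy and the embedding $H^1\subset L^{4/b}$ give
\[
\|W\|_{L^\infty H^1(B_4)}+\|W_s\|_{L^\infty L^2(B_4)}\le C\varrho^{-b/2}.
\]
The $L^1L^2$ norm of the source is also scale invariant. By \eqref{t3}, it is at most $C\varrho^{1/2-2b}$. Apply \eqref{tat} to the product of $W$ with a spatial cutoff that equals $1$ on $B_2$ and is supported in $B_3$. The commutator is bounded in $L^1L^2$ by $C\|W\|_{L^\infty H^1(B_4)}$. Put
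\[
Q_x(t)=\varrho^b\|w(t)^{[x]}\|_{C^{1/10}(B_2)}+\varrho^{b+1}\|w_t(t)^{[x]}\|_{C^{-9/10}(B_2)} .
\]
With $\delta=\min\{\frac b2,\frac12-b\}$, we obtain $\int_{I'}Q_x^4\,dt\le C\varrho^{1+4\delta}$. At most $2/\varrho$ such intervals cover $[0,T]$, so
\[
\int_0^TQ_x^4\,dt\le C\varrho^{4\delta}.
\]

In each dyadic region $\{2^{-j-1}<r\le2^{-j}\}$, choose a bounded number of points $x_i$ such that every ball $B(x,\varrho(x))$ centered in the region lies in some $B(x_i,2\varrho(x_i))$. Then $N_w^4$ is bounded by a constant times the sum of all the $Q_{x_i}^4$. Summation over $j\ge0$ proves \eqref{l2}, and with it Proposition \ref{plin}. \qed

\section{The nonlinear problem, proof of Theorem \ref{main}}\label{s6}

Define $\mathcal Tf=w$, where $w$ is the solution of \eqref{lin}. We first find a fixed point of $\mathcal T$, and then estimate the difference of two solutions.

\begin{prop}[Existence of a fixed point]\label{fix}
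There are $M$ and $T$, depending only on $M_0$, $A$, $\Sigma$ and $b$, such that $\mathcal T$ has a fixed point in $\cK$.
\end{prop}

\begin{proof}
Proposition \ref{pstatic}(iii), applied with the bound $M_0$, gives $\|\nabla u_1\|_{L^4}\le C(M_0)$. Also $\|G\|\le C_0\|\nabla u_t\|_{L^4}^2$. By \eqref{l1}, Lemma \ref{time}, \eqref{N} and the equation,
\[
\|w\|_{L^\infty H^1}+\|w_t\|_{L^\infty L^2}+\|w_{tt}\|_{L^\infty H^{-1}}\le C_0\big(M_0+C(M_0)^2\big)+CT^\delta .
\]
By \eqref{l2}, $\|N_w\|_{L^3}\le CT^{1/12}$. Choose $M=C_0(M_0+C(M_0)^2)+1$, with $C_0$ large, and then choose $T$ small. Then $\mathcal T$ maps $\cK$ into itself.

The set $\cK$ is not empty. Indeed, the argument of Section \ref{s5} applies with $a=I$ and $G=0$. It shows that $\cK$ contains the solution of $f_{tt}=\Delta f$ with data $(u_2,u_3)$. The set $\cK$ is convex, and it is relatively compact in $C([0,T];L^2)$ by the theorems of Rellich and Arzel\`a--Ascoli. Suppose that $f_i\in\cK$ and $f_i\to f$ in this space. By interpolation with the bound on $\partial_t^2f_i$, we have $\partial_tf_i\to f_t$ in $C([0,T];H^{-1})$. The norms of $Y_0$ and $Y_1$ are lower semicontinuous under convergence of distributions. So Fatou's lemma gives $f\in\cK$, and $\cK$ is compact.

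For the same sequence, let $u^i$, $a^i$ and $G^i$ be the quantities associated with $f_i$. At each time, $\nabla u^i\to\nabla u$ in $L^2$, so $a^i\to a$ boundedly in measure. By \eqref{ft}, $\nabla u^i_t\to\nabla u_t$ in $L^2$. This convergence also holds in $L^4$, because of the uniform bound in $L^q$ with $q>4$. Thus $G^i\to G$ in $L^2L^2$. Every limit point of $\mathcal Tf_i$ is therefore an energy solution of \eqref{lin}, and by uniqueness it equals $\mathcal Tf$. So $\mathcal T$ is continuous, and Schauder's fixed point theorem applies.
\end{proof}

Let $f$ be a fixed point. Comparing \eqref{ft} with \eqref{lin}, we find $\dv(a\nabla(u_{tt}-f))=0$. Both $u_{tt}$ and $f$ have mean zero, so
\[
u_{tt}=f=\dv A(\nabla u).
\]
Thus $u\in\cX_T$ solves \eqref{eq}, \eqref{ic}.

\begin{prop}[Estimate of differences]\label{diff}
Let $u$ be this solution, and let $\tilde u\in\cX_{T'}$, with $T'\le T$, be any solution of \eqref{eq}. Put $\tilde a=A'(\nabla\tilde u)$ and $\Theta(t)=\|\partial(u-\tilde u)(t)\|^2$. Then, for $t_0\le T'$,
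\begin{equation}\label{de}
\Theta(t_0)\le C\Theta(0)+C\int_0^{t_0}\|r^b(a-\tilde a)\nabla\tilde u_t\|^2dt .
\end{equation}
\end{prop}

\begin{proof}
Let $v=u-\tilde u$. Then $v_{ttt}=\dv(a\nabla v_t+(a-\tilde a)\nabla\tilde u_t)$. Let $\vp$ be the solution of $\vp_{tt}=\dv(a\nabla\vp)$ given by Lemma \ref{mor}, with the same Cauchy data as $v$ at time $t_0$. The quantity
\[
\int(v_t\vp_t-v_{tt}\vp)=\int v_t\vp_t+\big(A(\nabla u)-A(\nabla\tilde u)\big)\cdot\nabla\vp
\]
has time derivative $\int(a-\tilde a)\nabla\tilde u_t\cdot\nabla\vp$. At time $t_0$ it is at least $\Theta(t_0)/C_0$, by strong monotonicity. At time $0$ it is at most $C_0\Theta(0)^{1/2}\Theta(t_0)^{1/2}$, by \eqref{me}. The weighted estimate in \eqref{me} now gives \eqref{de}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Existence has been shown, and the bounds follow from \eqref{K} and \eqref{t2}. Let $\tilde u\in\cX_T$ be any solution. The functions $\dv A(\nabla\tilde u)$ and $\dv(\tilde a\nabla\tilde u_t)$ are continuous in time with values in $H^{-1}$. They are essentially bounded in $H^1$ and in $L^2$, respectively. Hence $(\tilde u(t),\tilde u_t(t))$ is admissible for every $t$, with uniform bounds.

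Suppose that $\tilde u$ has the same data as $u$. In this paragraph $C$ may depend on $\tilde u$. We have $|a-\tilde a|\le C_0\min(1,|\nabla(u-\tilde u)|)$. H\"older's inequality and \eqref{ell2}, applied to $\tilde u_t$, give for every $p>2$
\[
\|r^b(a-\tilde a)\nabla\tilde u_t\|^2\le\|a-\tilde a\|^2_{L^{2p/(p-2)}}\|r^b\nabla\tilde u_t\|_{L^p}^2\le Cp\,\Theta^{1-2/p}.
\]
By \eqref{de}, $\Theta(t)\le Cp\int_0^t\Theta^{1-2/p}$, with $C$ independent of $p$. Hence $\Theta(t)\le(2Ct)^{p/2}$. Letting $p\to\infty$, we get $\Theta=0$ for $t<1/(2C)$. So any solution agrees for a short time with the constructed solution that has the same data. This argument can be restarted at any time at which two solutions have the same Cauchy data. Therefore $\tilde u=u$ on $[0,T]$.

(ii) Both solutions obey the bound in (i). So the integrand in \eqref{de} is at most $C_0\|r^b\nabla\tilde u_t\|_{L^\infty}^2\Theta$, and Gronwall's inequality applies.

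(iii) We may decrease $T$, and we assume that $\sqrt{c_0}\,T<\frac14$. Choose $t_0\in(0,T)$ and $h\in C_c^\infty(0,T)$ with $h(t_0)\ne0$. Near $P$, consider
\begin{equation}\label{exact}
r^\lambda\cos(\lambda\theta)\int_{-1}^1h\big(t+rs/\sqrt{c_0}\big)(1-s^2)^{\lambda-1/2}ds .
\end{equation}
The integral is Poisson's solution of the radial wave equation in dimension $2\lambda+2$. Hence \eqref{exact} solves $\phi_{tt}=c_0\Delta\phi$. Its Cauchy data at $t=0$ vanish near $P$. Multiply them by the cutoff $\varsigma(r)$ to obtain smooth data $(\phi_0,\phi_1)$ on $\Sigma$, and let $\phi$ be the corresponding linear wave. By finite speed of propagation, $\phi$ equals \eqref{exact} for $r<\frac14$. Since $\lambda<1$, $\nabla\phi(t_0)$ is unbounded near $P$.

Let $u^\ve$ be the solution with data $\ve(\phi_0,\phi_1)$, and let $\mathcal Z=\|\partial u^\ve_{tt}\|_{L^\infty L^2}\le M$. By \eqref{ell2}, \eqref{t1} and \eqref{Gt},
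\[
\|G\|\le C(\ve+T^\delta)\mathcal Z,\qquad\|r^bG_t\|\le C\cN\mathcal Z .
\]
So \eqref{l1} gives $\mathcal Z\le C\ve$ for small $T$ and $\ve$. By (ii), $u^\ve/\ve$ is bounded in the energy norm. Since $|A(\xi)-c_0\xi|\le C_0|\xi|^2$, it converges to $\phi$ as $\ve\to0$, weakly in $H^1$ at each time.

Apply Lemma \ref{rep} to $u^\ve(t_0)$ at $P$. If $c=0$ along a sequence $\ve\to0$, then $|\nabla u^\ve(t_0)|\le C\ve r^\delta$ near $P$. In the limit, $|\nabla\phi(t_0)|\le Cr^\delta$, which is false. Thus $c\ne0$ for all small $\ve$, and $|\nabla u^\ve(t_0,x)|\to\infty$ as $x\to P$.

By the same lemma, at each time $A'(\nabla u^\ve)$ has a limit at $P$, equal to $c_0I$ or to $c_\infty I$. The first value occurs at $t=0$ and the second at $t=t_0$. If $c_0\ne c_\infty$, this excludes continuity in time with values in $L^\infty$.

The statements for polygons follow from the reflection in Section \ref{s2}. In (iii), one measures $\theta$ from a side and, for the Dirichlet condition, replaces $\cos\lambda\theta$ by $\sin\lambda\theta$.
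\end{proof}

\end{document}
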